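\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{{\cal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Surgery on links transverse to foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Calegari asked whether there is a single closed 3-manifold $M$ that
  can be obtained from every tautly foliated closed orientable
  3-manifold by surgery on a transverse link.  We show that there is,
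  and that an orientable $M$ has this property if and only if
  $H_1(M)$ is infinite or has order divisible by 4.  From a
  co-orientable taut foliation one can obtain every closed orientable
  3-manifold.  In this case transversality costs at most two extra
  link components, and two are sometimes needed.  We also determine
  which co-orientable foliations, taut or not, have a transverse link
  with an $S^3$ surgery.
\end{abstract}

\section{Introduction}

By the theorem of Lickorish [Li] and Wallace [Wa], any two closed
oriented 3-manifolds are related by Dehn surgery on a link.  If a
3-manifold $N$ has a codimension one foliation $\F$, one would like the
link to be transverse to $\F$, so that removing it only punctures the
leaves.  We say that $M$ is obtained from $(N,\F)$ by {\it transverse
surgery\/} if it is the result of Dehn surgery on a link in $N$
transverse to $\F$.  The surgery is {\it integral\/} if each surgery
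slope meets the meridian once.  The foliation is {\it taut\/} if every
point of $N$ lies on a closed transversal.

Call a closed oriented 3-manifold {\it universal\/} if it can be
obtained by transverse surgery from every taut foliation of every
closed oriented 3-manifold.  In his 2002 problem list [Ca], Calegari
asked whether a universal manifold exists.  We know of no earlier
answer.  The corresponding question for contact structures is easy,
since any knot can be made transverse to a co-oriented contact
structure by a small isotopy; see [Be].  For taut foliations no such
isotopy is available.  Novikov [No] showed that their closed
transversals are homotopically essential, so for instance no component
of a surgery link lying in a ball can be made transverse.

The surgery link must therefore be replaced with a different one.  For
co-orientable foliations we show that this can always be done.

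\bigskip
\noindent {\bf Theorem 3.2} {\em Let $\F$ be a co-orientable taut
  foliation of a closed 3-manifold $N$.  Then every closed 3-manifold
  $M$ is obtained from $(N,\F)$ by integral transverse surgery.  If
  $M$ is obtained from $N$ by (integral) surgery on a link of $n\geq1$
  components, then it is obtained by (integral) surgery on a
  transverse link of $n+2$ components.}
\bigskip

The number $n+2$ is best possible for every $n\geq 1$.  See
Proposition 3.3.  Massoni has shown that surgery with a large enough
coefficient on a knot transverse to an aspherical taut foliation gives
a manifold that again has a taut foliation; see [Ma, Section 5.1].
Theorem 3.2 shows that on links, with no condition on the
coefficients, nothing of the kind survives.  One can obtain $S^3$, or
any reducible manifold.

When $\F$ is not co-orientable there is an obstruction in mod 2
cohomology.  It turns out to be the only one.

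\bigskip
\noindent {\bf Theorem 4.3} {\em Let $\F$ be a taut foliation of a
  closed 3-manifold $N$, and suppose $\F$ is not co-orientable.  Then
  a closed 3-manifold $M$ is obtained from $(N,\F)$ by transverse
  surgery if and only if $H_1(M)$ is infinite or has order divisible
  by 4.  In that case the surgery can be chosen integral.}
\bigskip

Together these answer Calegari's question and list all the solutions.

\bigskip
\noindent {\bf Theorem 4.4} {\em A closed 3-manifold $M$ is universal
  if and only if $H_1(M)$ is infinite or has order divisible by 4.}
\bigskip

Thus $S^2\times S^1$, $T^3$ and $L(4,1)$ are universal, while $S^3$
and $\R P^3$ are not.

Tautness is more than Theorem 3.2 needs.  The next result gives the
exact condition.

\bigskip
\noindent {\bf Theorem 5.2} {\em For a co-orientable $C^2$ foliation
  $\F$ of a closed 3-manifold $N$, the following are equivalent.

  (1) $S^3$ is obtained from $(N,\F)$ by transverse surgery.

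  (2) Every closed 3-manifold is obtained from $(N,\F)$ by integral
  transverse surgery.

  (3) Every non-separating compact leaf of $\F$ meets a closed
  transversal.}
\bigskip

The construction is related to Alexander's method of braiding a link
[Al], in which each arc that runs the wrong way is thrown across the
axis.  Here we pass one closed transversal through all the arcs that
run the wrong way, and send each of them the long way around this
transversal.  This changes the homotopy class of the link.  However,
all the changes can be made at once by twisting along an annulus, as
in the work of Osoinach [Os], and the twist is accounted for by surgery
on the two boundary curves of the annulus.  Integrability plays no
role, so we work with fields of cones, as Sullivan does in [Su].  This
also gives a version of Theorem 3.2 for flows (Corollary 3.4).

\medskip

Section 2 defines recurrent cone fields and puts a link in a standard
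position with respect to one.  Section 3 carries out the twist and
proves Theorem 3.2 and its sharpness.  In Section 4 we combine the
twist with a bordism argument to treat foliations that are not
co-orientable.  Section 5 deals with foliations that are not taut.

\medskip

All 3-manifolds are smooth, connected and oriented, and homology has
integer coefficients unless others are shown.  Except in Section 5, a
foliation need only have $C^1$ leaves and a continuous tangent plane
field.  Transversals are smooth.  For $C^1$ foliations our definition
of tautness agrees with the usual one, that every leaf meets a closed
transversal; see [CKR] for a comparison in lower regularity.  We use
the Lickorish--Wallace theorem also in its relative form: two compact
3-manifolds with the same oriented boundary are related, rel boundary,
by integral surgery on a link in the interior.  See [Ro].


\section{Recurrent cone fields}

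In this section and the next, $W$ is a 3-manifold without boundary,
not necessarily compact.

\begin{defn} {\rm
  (1) A {\em cone field\/} on $W$ is an open set $C\subset TW$ such
  that each $C_p=C\cap T_pW$ is the disjoint union of a nonempty open
  convex cone and its negative.  These two cones are the {\em
  halves\/} of $C_p$.

  (2) A piecewise smooth path is {\em steep\/} if all its one-sided
  velocity vectors lie in $C$, and the two velocity vectors at each
  corner lie in the same half.  A link is steep if its components are.

  (3) $C$ is {\em recurrent\/} if every point of $W$ lies on a smooth
  closed steep curve.}
\end{defn}

Since $C$ is open and its halves are convex, the pairs consisting of a
point $p$ and a half of $C_p$ form a double cover $\hat W\to W$.
Denote its class by $w(C)\in H^1(W;\Z/2)$.  For the same reasons, the
corners of a steep curve can be rounded keeping it steep, and a
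$C^1$-small perturbation of a compact steep curve is steep.

The velocity of a steep path selects a half at each of its points, so
the path has a preferred lift to $\hat W$.  In particular $w(C)$
vanishes on every closed steep curve.

\begin{example} {\rm
  (1) If $\F$ is a foliation then $C=TW-T\F$ is a cone field, and its
  smooth steep curves are the transversals.  It is recurrent if and
  only if $\F$ is taut.  We write $w(\F)$ for $w(C)$.  This class is
  zero if and only if $\F$ is co-orientable.

  (2) Let $Z$ be a nowhere zero vector field on a Riemannian
  3-manifold, and let $0<\epsilon<\pi/2$.  The nonzero vectors making
  an angle less than $\epsilon$ with $Z$ or $-Z$ form a cone field
  $C$, and $w(C)=0$.}
\end{example}

For $p,q\in\hat W$, write $p\to q$ if there is a steep path whose
preferred lift runs from $p$ to $q$.  This relation is transitive.
Perturbing a path near one end shows that the sets $\{q: p\to q\}$ and
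$\{q: q\to p\}$ are open.  The following is well known for taut
foliations.

\begin{lemma} If $C$ is recurrent and $p,q$ lie in the same component
  of $\hat W$, then $p\to q$.
\end{lemma}

\proof Take a closed steep curve through the image of $p$.  With one
of its two orientations its preferred lift passes through $p$, so
$p\to p$.  Hence ``$p\to q$ and $q\to p$'' is an equivalence relation
on $\hat W$.  Its classes are open, so each component of $\hat W$ lies
in a single class. \qed

\begin{defn} {\rm An oriented piecewise smooth link $J\subset W$ is in
  {\em sawtooth position\/} if it contains disjoint arcs
  $d_1,\dots,d_m$, $m\geq 1$, with the following properties.

  (1) $J-\bigcup d_i$ is smooth and steep.

  (2) Each $d_i$ has a neighborhood with positively oriented
  coordinates $(x,y,t)$ in which $d_i=\{(0,0)\}\times[0,h_i]$.  In this
  neighborhood $J$ comes in along $\{(x,0,h_i+x): x\leq0\}$, runs down
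  $d_i$, and leaves along $\{(x,0,x): x\geq 0\}$.  The vectors $\bdd_t$
  and $\bdd_x+\bdd_t$ lie in the same half of $C$ throughout the
  neighborhood.

  (3) When the $d_i$ are oriented by $\bdd_t$, their preferred lifts
  all lie in the same component of $\hat W$.}
\end{defn}

\begin{lemma} Let $J\subset W$ be a nonempty link such that $w(C)$
  vanishes on each of its components.  Then $J$ is isotopic to a link
  in sawtooth position.
\end{lemma}

\proof By assumption $J$ lifts to $\hat W$.  Choose a lift lying in a
single component of $\hat W$.  It selects a half of $C$ continuously
along $J$, and by convexity there is a smooth vector field $Z$ along
$J$ lying in the selected half.  Tangency to $J$ has codimension two,
so after a small perturbation $Z$ is nowhere tangent to $J$.

Consider one component $K$ of $J$.  Since $W$ is orientable, a
neighborhood of $K$ has coordinates $(s,y,z)$ with $s\in\R/\Z$, such
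that $K=\{y=z=0\}$ and $\bdd_z=Z$ on $K$.  For some large $k$, the
vectors
$$A=\bdd_s+k\bdd_z,\qquad B=-\bdd_s+k\bdd_z$$
lie in the selected half along $K$, and hence near $K$.  Replace $K$
with the graph
$$y=0,\qquad z=k\cdot{\rm dist}(s,\tfrac1j\Z),$$
oriented by $s$, where $j$ is a large integer.  This graph is isotopic
to $K$ and close to it.  It consists of segments with direction $A$,
which are steep, alternating with segments with direction $-B$.

Do this for every component, and let the $d_i$ be the segments with
direction $-B$.  Near $d_i$ use the affine coordinates $(x,t)$ on the
$(s,z)$-plane that have their origin at the lower end of $d_i$ and
satisfy $\bdd_t=B$ and $\bdd_x=A-B$.  Change the sign of $y$ if needed
to make $(x,y,t)$ positively oriented.  Conditions (1) and (2) of
Definition 2.4 now hold, and (3) follows from the choice of the lift.
\qed


\section{Annulus twists and steep links}

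All the existence statements in this paper rest on the following.

\begin{prop} Let $C$ be a recurrent cone field on $W$, and let $J$ be
  a link of $n\geq1$ components, on each of which $w(C)$ vanishes.
  Then there is a smooth steep link $L\subset W$ of $n+2$ components
  such that any manifold obtained by surgery on $J$ is also obtained
  by surgery on $L$.  If the first surgery is integral then so is the
  second.  The diffeomorphism between the two surgered manifolds
  preserves orientation and is the identity outside a compact set.
\end{prop}

\proof By Lemma 2.5 we may assume that $J$ is in sawtooth position.
Put $h=\max h_i$.

{\sc Step 1.} {\it A steep knot through the arcs $d_i$.}  In the
coordinates of Definition 2.4, extend $d_i$ slightly along the
$t$-axis in both directions to an arc $d_i'$, and orient it by
$\bdd_t$.  The arcs $d_i'$ are steep and disjoint, and $d_i'\cap
J=d_i$.  By Definition 2.4(3) and Lemma 2.3, there is a steep path
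whose preferred lift runs from the end of the lift of $d_i'$ to the
beginning of the lift of $d_{i+1}'$, with indices mod $m$.  These
paths and the $d_i'$ form a closed steep curve.  Round its corners and
make a generic $C^1$-small perturbation, leaving a neighborhood of
$d_i$ in $d_i'$ fixed for each $i$.  The result is a smooth steep knot
$c$ with $c\cap J=\bigcup d_i$.

{\sc Step 2.} {\it A thin tube around $c$.}  Parametrize $c$ by
$t\in\R/\ell\Z$, for a suitable $\ell>h$, so that near each $d_i$ the
parameter agrees with the coordinate $t$ up to a translation.  Since
the coordinates near the $d_i$ are positively oriented, the normal
frames $(\bdd_x,\bdd_y)$ along these arcs extend to a framing of $c$.
Hence $c$ has a tubular neighborhood with coordinates $(x,y,t)$ which
agree near each $d_i$ with those of Definition 2.4, up to translation
in $t$.  Put
$$D=[-\rho,\rho]^2,\qquad V=D\times\R/\ell\Z .$$
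We choose $\rho>0$ so small that the following hold.

(a) $J\cap V$ consists of $m$ arcs $\sigma_1,\dots,\sigma_m$, where
$\sigma_i$ is the union of $d_i$ and the parts of its two adjacent
segments on which $|x|\leq\rho$.

(b) At every point of $V$, all the vectors $a\bdd_x+\bdd_t$ with
$|a|\leq 2\rho/(\ell-h)$ lie in one half of $C$.

\noindent Condition (a) is possible because $c\cap J=\bigcup d_i$, and
(b) because $C$ is open and contains $\bdd_t$ along $c$.

Choose distinct numbers $y_1,\dots,y_m\in(-\rho/2,\rho/2)$.  Translate
$\sigma_i$ in the $y$ direction into the annulus
$$S_i=[-\rho,\rho]\times\{y_i\}\times\R/\ell\Z ,$$
tapering off the translation along the adjacent segments just outside
$V$.  If the $y_i$ are small enough, this is an isotopy of $J$, and
$J-\Int V$ stays steep.  We keep the names $J$ and $\sigma_i$.  Now
$\sigma_i$ is an embedded arc in $S_i$ from the boundary circle
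$x=-\rho$ to the boundary circle $x=\rho$, and the total change of $t$
along it is $2\rho-h_i$.

{\sc Step 3.} {\it The twist.}  Let $p_\pm=(0,\pm\rho/2)\in D$, let
$\gamma_\pm=\{p_\pm\}\times\R/\ell\Z$, and put
$\gamma=\gamma_+\cup\gamma_-$.  This is a steep link by (b), and it is
disjoint from the annuli $S_i$.  Choose a smooth map
$$\varphi: D-\{p_+,p_-\}\to\R/\ell\Z$$
which is zero near $\bdd D$ and has degrees $1$ and $-1$ on small
circles around the two punctures.  For example, regard $D$ as a subset
of the complex plane, take $\frac{\ell}{2\pi}\arg\frac{\zeta-p_+}
{\zeta-p_-}$, and cut it off near $\bdd D$, where it has a real valued
branch.  The chord $[-\rho,\rho]\times\{y_i\}$ and an arc of $\bdd D$
bound a disk containing $p_+$ but not $p_-$.  So, after changing the
sign of $\varphi$ if necessary, the total change of $\varphi$ along
each of these chords, from left to right, is $\ell$.

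Define a diffeomorphism $\tau$ of $W-\gamma$ by
$$\tau(x,y,t)=(x,\,y,\,t+\varphi(x,y))$$
on $V-\gamma$, and by the identity outside $V$.  It preserves each
$S_i$ and fixes $\bdd S_i$.  Thus $\tau(\sigma_i)$ is an embedded arc
in $S_i$ with the same endpoints as $\sigma_i$, and the total change
of $t$ along it is $\ell-h_i+2\rho$.

Two spanning arcs of $S_i$ with the same endpoints and the same total
change of $t$ are isotopic rel boundary.  Hence $\tau(\sigma_i)$ is
isotopic in $S_i$, rel boundary, to a straight arc $\sigma_i^*$ with
direction
$$\frac{2\rho}{\ell-h_i+2\rho}\,\bdd_x+\bdd_t .$$
By (b) this vector lies in the same half of $C$ as $\bdd_t$.  So does
$\bdd_x+\bdd_t$, which is the direction of $J-\Int V$ at the endpoints
of $\sigma_i^*$.  Therefore $(J-\Int V)\cup\bigcup\sigma_i^*$ is
steep.  Round its corners to get a smooth steep link $J^*$.

The annuli $S_i$ are disjoint from each other and from $\gamma$, and
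$S_i\cap\tau(J)=\tau(\sigma_i)$.  Hence the isotopies can be carried
out simultaneously, and $J^*$ is isotopic to $\tau(J)$ in $W-\gamma$.
Put $L=J^*\cup\gamma$.  This is a steep link of $n+2$ components.

{\sc Step 4.} {\it The slopes.}  Round the corners of $J$ as well.
Following $\tau$ by an ambient isotopy with compact support in
$W-\gamma$, we obtain a diffeomorphism of $W-\gamma$ taking $J$ to
$J^*$.  Choose the tubular neighborhoods of $\gamma_\pm$ to be
products of small disks with $\R/\ell\Z$, so that they are preserved.
We then have an orientation preserving diffeomorphism $f$ from the
exterior of $J\cup\gamma$ to the exterior of $L$, equal to the
identity outside a compact set.  It takes meridians of $J$ to
meridians of $J^*$.  Since $\varphi$ has degree $\pm1$ around each
puncture, it takes a meridian of $\gamma_\pm$ to an integral slope on
$\gamma_\pm$.

A surgery on $J$ is the same as a filling of the exterior of
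$J\cup\gamma$ which uses the meridians on $\gamma$.  Applying $f$ to
the filling slopes gives the required surgery on $L$. \qed

\begin{thm} Let $\F$ be a co-orientable taut foliation of a closed
  3-manifold $N$.  Then every closed 3-manifold $M$ is obtained from
  $(N,\F)$ by integral transverse surgery.  If $M$ is obtained from
  $N$ by (integral) surgery on a link of $n\geq1$ components, then it
  is obtained by (integral) surgery on a transverse link of $n+2$
  components.
\end{thm}

\proof The cone field $TN-T\F$ is recurrent and $w(\F)=0$, so
Proposition 3.1 applies to every nonempty link in $N$.  This is the
second statement.  The first follows from it and the
Lickorish--Wallace theorem. \qed

Neither of the two extra components can be saved in general.

\begin{prop} Let $\F$ be the foliation of a closed 3-manifold $N$ by
  the fibers of a fibration over $S^1$.  Let $M$ be the connected sum
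  of $N$ with $n\geq1$ copies of $S^2\times S^1$.  Then $M$ is
  obtained by integral surgery on a link of $n$ components in $N$, but
  every transverse link with a surgery yielding $M$ has at least $n+2$
  components.
\end{prop}

\proof For the first statement, use $0$-surgery on an unlink in a
ball.  Now let $L$ be a transverse link of $k$ components with a
surgery yielding $M$.  Since $b_1(M)=b_1(N)+n$, at least one surgery
slope $\alpha$ is not a meridian.

Let $X$ be the exterior of $L$, with meridians $\mu_1,\dots,\mu_k$.
Then $H_1(N;\Q)$ is the quotient of $H_1(X;\Q)$ by the span of the
$\mu_i$.  By transversality, the $i$-th component of $L$ has nonzero
intersection number $m_i$ with a fiber.  The punctured fiber gives the
relation $\sum m_i\mu_i=0$, so $b_1(X)\leq b_1(N)+k-1$.

In $N$ the slope $\alpha$ is homologous to a nonzero multiple of a
component of $L$, so it has nonzero intersection number with the
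fiber.  Hence $\alpha\neq0$ in $H_1(X;\Q)$.  It dies in $M$, and
therefore
$$b_1(N)+n=b_1(M)\leq b_1(X)-1\leq b_1(N)+k-2 .$$
This gives $k\geq n+2$. \qed

Using narrow cones, we can make the link follow a flow.  The next
result applies, for example, to any volume preserving flow without
fixed points.

\begin{cor} Let $Z$ be a smooth nowhere zero vector field on a closed
  Riemannian 3-manifold $N$, and suppose every point is nonwandering
  for its flow.  Given $\epsilon>0$, every closed 3-manifold is
  obtained by integral surgery on a link in $N$ whose tangent lines
  make an angle less than $\epsilon$ with $Z$.
\end{cor}

\proof We may assume $\epsilon<\pi/2$.  By Proposition 3.1 and the
Lickorish--Wallace theorem, it is enough to show that the cone field
of Example 2.2(2) is recurrent.  Identify $N$ with the component of
$\hat N$ selected by $Z$, and let $\phi_t$ be the flow.  A point $p$
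has a neighborhood $U$ such that $p\to\phi_1(q)$ and $\phi_{-1}(q)\to
p$ for all $q\in U$.  Since $p$ is nonwandering, there are $q\in U$
and $T>2$ with $\phi_T(q)\in U$.  Then
$p\to\phi_1(q)\to\phi_{T-1}(q)\to p$.

Thus $p\to p$.  By openness we also have $\phi_\delta(p)\to p\to
\phi_{-\delta}(p)$ for some small $\delta>0$.  Close up such a path
with the orbit segment from $\phi_{-\delta}(p)$ to $\phi_\delta(p)$
and round the corners.  This gives a smooth closed steep curve through
$p$. \qed


\section{Foliations that are not co-orientable}

Proposition 3.1 applies only to links on which $w(\F)$ vanishes.  In
this section we find out which manifolds such links can produce.  For
a closed 3-manifold $M$ and $u\in H^1(M;\Z/2)$, we regard the cube
$u^3$ as an element of $\Z/2$.

\begin{lemma} A closed 3-manifold $M$ has a nonzero class $u\in
  H^1(M;\Z/2)$ with $u^3=0$ if and only if $H_1(M)$ is infinite or has
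  order divisible by 4.
\end{lemma}

\proof Let $r$ be the dimension of $H^1(M;\Z/2)$.  If $r=0$ then
$H_1(M)$ is finite of odd order, and both conditions fail.

Since $M$ is orientable, $Sq^1$ vanishes on $H^2(M;\Z/2)$.  Hence
$u^2v+uv^2=Sq^1(uv)=0$ for all $u,v\in H^1(M;\Z/2)$, and the map
$u\mapsto u^3$ is linear.  If $r\geq2$ it has nonzero kernel, and
$H_1(M)$ maps onto $\Z/2\oplus\Z/2$, so both conditions hold.

Suppose $r=1$, and let $u$ be the nonzero class.  Then $H_1(M)$ is the
sum of a group of odd order with $\Z$ or $\Z/2^k$, $k\geq1$.  By
Poincar\'e duality, $u^3=0$ if and only if $u^2=0$.  Now $u^2=Sq^1u$
is the obstruction to lifting $u$ to a homomorphism $H_1(M)\to\Z/4$.
Such a lift exists exactly when the second summand is not $\Z/2$. \qed

The next lemma is the usual bordism proof of the Lickorish--Wallace
theorem, with a mod 2 class carried along.

\begin{lemma} Let $N$ and $M$ be closed 3-manifolds, with nonzero
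  classes $w\in H^1(N;\Z/2)$ and $u\in H^1(M;\Z/2)$ such that
  $w^3=u^3$.  Then $M$ is obtained by integral surgery on a link in
  $N$, on each component of which $w$ vanishes.
\end{lemma}

\proof The oriented bordism groups of a point vanish in dimensions 1,
2 and 3, so $\Omega_3^{SO}(\R P^\infty)\cong H_3(\R
P^\infty)\cong\Z/2$; see [CF].  The nonzero element is detected by the
cube of the generator of $H^1(\R P^\infty;\Z/2)$.  Hence there are a
compact connected oriented cobordism $E$ from $N$ to $M$ and a class
$v\in H^1(E;\Z/2)$ restricting to $w$ and $u$.  Build $E$ from
$N\times I$ by attaching handles of index 1, 2 and 3, in this order.

Let $E_1$ be the union of $N\times I$ and the 1-handles, and suppose
there are $k$ of them.  Put their feet in a ball in $N$.  The core of
each, closed up in the ball, is then a loop.  If $v$ is nonzero on
such a loop, slide one foot of the handle around a loop in $N$ on
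which $w$ is nonzero.  After this the upper boundary of $E_1$ is
identified with $N\,\#\,k(S^2\times S^1)$, in such a way that $v$
restricts to $w$ on the first summand and to zero on the others.

Let $E_1'$ be obtained from $N\times I$ by attaching 2-handles along a
$0$-framed unlink of $k$ components in the ball.  The class $w$
extends over $E_1'$, and the upper boundary of $E_1'$ is the same
manifold with the same class.  So we may replace $E_1$ with $E_1'$,
and the new cobordism still has a class restricting to $w$ and $u$.
Since $u\neq0$, the same argument applied from the other end replaces
the 3-handles with 2-handles.

The cobordism now has only 2-handles, and by general position they can
all be attached at once along a framed link in $N$.  Surgery on this
link gives $M$.  Each of its components bounds a disk in the
cobordism, so $w$ vanishes on it. \qed

\begin{thm} Let $\F$ be a taut foliation of a closed 3-manifold $N$,
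  and suppose $\F$ is not co-orientable.  Then a closed 3-manifold $M$
  is obtained from $(N,\F)$ by transverse surgery if and only if
  $H_1(M)$ is infinite or has order divisible by 4.  In that case the
  surgery can be chosen integral.
\end{thm}

\proof Put $w=w(\F)\neq0$.  This is the first Stiefel--Whitney class
of the normal line bundle of $\F$.  Since $TN$ is trivial, the total
Stiefel--Whitney class of $T\F$ is $(1+w)^{-1}=1+w+w^2+w^3$.  As $T\F$
has rank two, it follows that $w^3=0$.

Suppose $M$ is obtained by surgery on a transverse link $L$, with
exterior $X$.  The class $w$ vanishes on each component of $L$, so it
is induced by a map $g:N\to\R P^\infty$ that sends a tubular
neighborhood of $L$ to the base point $*$.  Extend $g|_X$ over the
surgery solid tori by the constant map.  This gives a map $g':M\to\R
P^\infty$, and hence a class $u\in H^1(M;\Z/2)$.  Since
$\pi_1(X)\to\pi_1(N)$ is onto, $u|_X=w|_X$ is nonzero.  Both $g_*[N]$
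and $g'_*[M]$ are equal to the image of $[X,\bdd X]$ in $H_3(\R
P^\infty,*)$, so $u^3=w^3=0$.  By Lemma 4.1, $H_1(M)$ is infinite or
has order divisible by 4.

Conversely, suppose $H_1(M)$ satisfies this condition.  By Lemmas 4.1
and 4.2, $M$ is obtained by integral surgery on a link $J\subset N$,
on each component of which $w$ vanishes.  If $J$ is nonempty,
Proposition 3.1 replaces it with a transverse link. \qed

\begin{thm} A closed 3-manifold $M$ is universal if and only if
  $H_1(M)$ is infinite or has order divisible by 4.
\end{thm}

\proof The condition is sufficient by Theorems 3.2 and 4.3.  It is
necessary by Theorem 4.3, provided some closed oriented 3-manifold has
a taut foliation that is not co-orientable.  Let $N$ be the quotient
of $(\R/\Z)^2\times\R$ by $(x,y,t)\mapsto(-x,-y,t+1)$, which preserves
orientation.  The kernel of $dx$ descends to a foliation of $N$ that
is not co-orientable.  The circles in the $x$ direction are closed
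transversals through every point. \qed


\section{Foliations that are not taut}

Let $\F$ be a co-orientable $C^2$ foliation of a closed 3-manifold
$N$.  We use three standard facts; see [No] and [CC].

(i) If a leaf meets a closed transversal, then each of its points lies
on one.

(ii) A leaf that meets some transverse arc twice meets a closed
transversal.

(iii) Every noncompact leaf meets a closed transversal.

\noindent Let $\T$ be the union of the leaves that meet no closed
transversal.  Its complement is open, so $\T$ is a compact union of
compact leaves.  It may contain infinitely many leaves, but they fall
into finitely many parallel families.  This is a form of Haefliger's
theorem on compact leaves [Ha], and we include the short proof.

\begin{lemma} There is a finite set $\cal S$ of leaves in $\T$ such
  that each component $Q$ of $N$ cut along $\cal S$ either is the
  product of a closed surface with an interval, or has $\F|_{\Int Q}$
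  taut.
\end{lemma}

\proof Let $T$ be a leaf in $\T$.  Choose a neighborhood
$T\times(-1,1)$ of $T=T\times\{0\}$ whose interval fibers are
transverse to $\F$, and fix $p\in T$.  Since $T$ is compact, there is
$\epsilon>0$ such that every leaf meeting
$\{p\}\times[-\epsilon,\epsilon]$ meets every fiber.  By (ii), if such
a leaf lies in $\T$ then it meets every fiber exactly once.  It
therefore contains the graph of a function on $T$, and being connected
it is equal to this graph.

Let $P_T$ be the closed region between the graphs through the lowest
and highest points of the compact set
$\T\cap(\{p\}\times[-\epsilon,\epsilon])$.  It is a product region or
a single leaf.  It contains a neighborhood of $T$ in $\T$, because the
union of the leaves meeting $\{p\}\times(-\epsilon,\epsilon)$ is open.
Any leaf of $\T$ in $P_T$ is compact and transverse to the fibers, so
by (ii) it is also a graph.

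Cover $\T$ by finitely many of the $P_T$, and let $\cal S$ consist of
their top and bottom leaves.  Let $Q$ be a component of $N$ cut along
$\cal S$.  If $\Int Q$ meets $\T$, then it lies in one of the chosen
$P_T$, so $Q$ is the region between two disjoint graphs and is a
product.  Otherwise, by (i), each point of $\Int Q$ lies on a closed
transversal.  This transversal misses the leaves in $\cal S$, so it
stays in $\Int Q$. \qed

\begin{thm} For a co-orientable $C^2$ foliation $\F$ of a closed
  3-manifold $N$, the following are equivalent.

  (1) $S^3$ is obtained from $(N,\F)$ by transverse surgery.

  (2) Every closed 3-manifold is obtained from $(N,\F)$ by integral
  transverse surgery.

  (3) Every non-separating compact leaf of $\F$ meets a closed
  transversal.
\end{thm}

\proof Clearly (2) implies (1).  If (3) fails, some non-separating
closed surface is disjoint from every transverse link.  It remains
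non-separating after any transverse surgery, so (1) fails.

Assume (3), and let $\cal S$ be as in Lemma 5.1.  If $\cal S$ is empty
then $\F$ is taut, and Theorem 3.2 gives (2).  Otherwise, call the
components of $N$ cut along $\cal S$ the {\it pieces}.  Each
$S\in\cal S$ separates $N$, and we call the closures of its two sides
{\it branches}.

We claim that if $B$ is a branch and $Y$ is a compact 3-manifold with
an orientation preserving identification $\bdd Y=\bdd B$, then $Y$ is
obtained from $B$, rel boundary, by integral surgery on a transverse
link in $\Int B$.  The proof is by induction on the number of pieces
in $B$.  Let $Q\subset B$ be the piece containing $\bdd B$.  Then $B$
is the union of $Q$ and disjoint smaller branches $B_1,\dots,B_r$,
$r\geq0$, one attached to each of the other boundary components of
$Q$.

{\sc Case 1.} {\it $Q$ is a product.}  Then $r=1$, and $B$ is $B_1$
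with a collar added.  Transport the identification with $\bdd Y$
across the collar and apply the claim for $B_1$.

{\sc Case 2.} {\it $\F|_{\Int Q}$ is taut.}  By induction, integral
surgery on a transverse link $L_i\subset\Int B_i$ turns $B_i$ into a
handlebody $H_i$.  By the relative Lickorish--Wallace theorem, $Y$ is
obtained from $Q\cup H_1\cup\dots\cup H_r$ by integral surgery on a
link $J$.  Each $H_i$ is a regular neighborhood of a graph, so $J$ can
be isotoped into $\Int Q$.  If $J$ is nonempty, apply Proposition 3.1
with $W=\Int Q$ to replace it with a transverse link $L_0\subset\Int
Q$; otherwise let $L_0$ be empty.  The diffeomorphism given by that
proposition is the identity near $\bdd Q$, so it extends over the
$H_i$.  Hence integral surgery on $L_0\cup L_1\cup\dots\cup L_r$ turns
$B$ into $Y$.  This case includes the start of the induction, where
$r=0$, so the claim is proved.

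Now let $M$ be a closed 3-manifold.  Choose $S\in\cal S$, with
branches $B$ and $B'$.  Embed $S$ in a ball in $M$, so that it splits
$M$ into two manifolds $Y$ and $Y'$, labeled so that $\bdd Y=\bdd B$
as oriented surfaces.  By the claim, transverse surgeries turn $B$
into $Y$ and $B'$ into $Y'$, rel $S$.  Together they turn $N$ into
$M$. \qed

\begin{example} {\rm The form $\cos(2\pi z)\,dz+\sin(2\pi z)\,dx$
  defines a co-oriented foliation of $T^3=\R^3/\Z^3$ with no Reeb
  component.  The tori $z=0$ and $z=1/2$ are non-separating leaves.
  The co-orientation points into the region $0\leq z\leq1/2$ along
  both of them, so they meet no closed transversal.  By Theorem 5.2 no
  transverse surgery yields $S^3$.  Thus ``taut'' cannot be replaced
  with ``Reebless'' in Theorem 3.2.  On the other hand, every closed
  orientable surface in a rational homology sphere separates.  So from
  any co-orientable $C^2$ foliation of such a manifold, with or
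  without Reeb components, transverse surgery yields all closed
  3-manifolds.}
\end{example}

\begin{thebibliography}{CKR}

\bibitem[Al]{Al} J.~W. Alexander, {\em A lemma on systems of knotted
  curves}, Proc. Nat. Acad. Sci. USA {\bf 9} (1923), 93--95.

\bibitem[Be]{Be} D. Bennequin, {\em Entrelacements et \'equations de
  Pfaff}, Ast\'erisque {\bf 107--108} (1983), 87--161.

\bibitem[Ca]{Ca} D. Calegari, {\em Problems in foliations and
  laminations of 3-manifolds}, Proc. Sympos. Pure Math. {\bf 71}
  (2003), 297--335; arXiv:math/0209081.

\bibitem[CC]{CC} A. Candel and L. Conlon, {\em Foliations I, II},
  Graduate Studies in Mathematics 23 and 60, Amer. Math. Soc., 2000
  and 2003.

\bibitem[CKR]{CKR} V. Colin, W.~H. Kazez and R. Roberts, {\em Taut
  foliations}, Comm. Anal. Geom. {\bf 27} (2019), 357--375.

\bibitem[CF]{CF} P.~E. Conner and E.~E. Floyd, {\em Differentiable
  periodic maps}, Springer, 1964.

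\bibitem[Ha]{Ha} A. Haefliger, {\em Vari\'et\'es feuillet\'ees}, Ann.
  Scuola Norm. Sup. Pisa {\bf 16} (1962), 367--397.

\bibitem[Li]{Li} W.~B.~R. Lickorish, {\em A representation of
  orientable combinatorial 3-manifolds}, Ann. of Math. {\bf 76}
  (1962), 531--540.

\bibitem[Ma]{Ma} T. Massoni, {\em Taut foliations through a contact
  lens}, arXiv:2608.29989.

\bibitem[No]{No} S.~P. Novikov, {\em Topology of foliations}, Trans.
  Moscow Math. Soc. {\bf 14} (1965), 268--304.

\bibitem[Os]{Os} J.~K. Osoinach, {\em Manifolds obtained by surgery on
  an infinite number of knots in $S^3$}, Topology {\bf 45} (2006),
  725--733.

\bibitem[Ro]{Ro} J. Roberts, {\em Kirby calculus in manifolds with
  boundary}, Turkish J. Math. {\bf 21} (1997), 111--117.

\bibitem[Su]{Su} D. Sullivan, {\em Cycles for the dynamical study of
  foliated manifolds and complex manifolds}, Invent. Math. {\bf 36}
  (1976), 225--255.

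\bibitem[Wa]{Wa} A.~H. Wallace, {\em Modifications and cobounding
  manifolds}, Canad. J. Math. {\bf 12} (1960), 503--528.

\end{thebibliography}

\end{document}
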